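\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cH{\mathcal H}\def\cI{\mathcal I}\def\cV{\mathcal V}\def\cW{\mathcal W}
\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cZ{\mathcal Z}
\def\bb{\mathbf b}\def\bc{\mathbf c}\def\bs{\mathbf s}\def\bu{\mathbf u}
\def\bv{\mathbf v}\def\bw{\mathbf w}\def\bx{\mathbf x}\def\by{\mathbf y}
\def\bz{\mathbf z}\def\bzero{\mathbf 0}\def\bone{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}

\title{Optimal Dual Bounds for Second-order Cone and Semidefinite Inequalities, and Generation in Polynomial Time}
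\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generating the maximal feasible integer vectors of a monotone inequality reduces to dualization whenever the inequality is uniformly dual-bounded, that is, when every family $\cY$ of such vectors exposes only few minimal infeasible vectors. For second-order cone and semidefinite inequalities of dimension $d$ in $n$ variables, Elbassioni bounded the number of these by $O(n)^{2d+1}|\cY|$. We show that the correct bound is $\Theta(n)|\cY|$ for second-order cone inequalities, whatever the dimension, and $\Theta(n/d)^d|\cY|$ for semidefinite inequalities. For polynomial inequalities we give a bound that is linear in $|\cY|$ and independent of the degrees, the coefficients and the threshold. We also show that generation takes incremental polynomial time for one second-order cone inequality of any dimension, one polynomial inequality with a bounded number of variables per term, or one semidefinite inequality of bounded rank, and that it is NP-hard for unbounded rank. This answers all five questions posed by Elbassioni.
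\end{abstract}

\section{Introduction}

Let $\cC=\{\bx\in\ZZ^n~|~\bzero\le\bx\le\bc\}$ be an integer box. We study systems
\begin{equation}\label{mon}
f_i(\bx)\le t_i\quad\text{for }i\in[r]:=\{1,\ldots,r\},\qquad \bx\in\cC,
\end{equation}
in which every $f_i:\cC\to\RR_+$ is {\it monotone}, that is, non-decreasing in each variable. We say that $\by$ {\it dominates} $\bx$ if $\by\ge\bx$. The $j$th unit vector is $\bone^j$, the set of non-zero coordinates of $\bx$ is $\supp(\bx)$, and $\vee$ (join) and $\wedge$ (meet) are the coordinate-wise maximum and minimum. An empty join is $\bzero$ and an empty meet is $\bc$. For $\cY\subseteq\cC$, let $\cI(\cY)$ be the antichain of minimal vectors of $\cC$ that no member of $\cY$ dominates. If $\cF$ denotes the family of maximal feasible vectors of~\eqref{mon}, then $\cI(\cF)$ is the family of minimal infeasible ones. Two problems concern us.

\begin{description}
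\item[{\em GEN}$(\cY)$:] {\em For the system~\eqref{mon} and a list $\cY\subseteq\cF$, return a member of $\cF\setminus\cY$ or report that there is none.}
\item[{\em DUAL}$(\cC,\cY,\cB)$:] {\em For lists $\cY\subseteq\cC$ and $\cB\subseteq\cI(\cY)$, return a member of $\cI(\cY)\setminus\cB$ or report that there is none.}
\end{description}

The first reduces to the second by {\it joint generation}~\cite{BI95,GK99,BEGKM02}. Any feasible vector can be raised to a maximal one by $n$ binary searches, so we assume $\cY\ne\emptyset$ throughout. Starting from $\cB=\emptyset$, call {\em DUAL}$(\cC,\cY,\cB)$ repeatedly. A feasible answer is raised to a member of $\cF\setminus\cY$, an infeasible answer is added to $\cB$, and if there is no answer then $\cY=\cF$. The number of calls is at most $|\cX|+1$, where
\[
\cX:=\cI(\cY)\cap\cI(\cF)=\{\bx\in\cI(\cY)~|~\bx\text{ is infeasible}\}.
\]
An upper bound on $|\cX|$ is called a {\it dual bound}. As {\em DUAL} is solvable in quasi-polynomial time~\cite{FK96,BEGKM02}, so is {\em GEN} whenever a polynomial dual bound holds.

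The complexity of {\em DUAL} over $\{0,1\}^n$ was determined recently. Elbassioni, Gajjala and Ray~\cite{EGR26} solve instances of size $N$ in time $N^{O(\sqrt{\log N/\log\log N})}$. Kobayashi, Kurita and Wasa~\cite{KKW26} exclude time $N^{o(\sqrt{\log N/\log\log N})}$ under the Exponential Time Hypothesis (ETH). Under ETH, then, a dual bound alone cannot give a polynomial algorithm for {\em GEN}. Such an algorithm is known for one linear inequality~\cite{C87,BEGKM02}. Dualization is also polynomial for hypergraphs of bounded VC-dimension~\cite{Mary}, but the VC-dimension is unbounded already for the inequalities $\sum_jx_j\le n/2$.

The following dual bounds are known for a single inequality $f(\bx)\le t$.
\begin{itemize}
\item[(B1)] If $f$ is a sum of single-variable monotone functions, then $|\cX|\le n|\cY|$~\cite{BEGKM02,KBEGM07}. If it is a sum of $s$ products of at most $p$ such functions, then $|\cX|\le sp(2|\cY|+1)^p$~\cite{KBEGM07}.
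\item[(B2)] If $f$ is a polynomial with $s$ terms, non-negative integer coefficients and degree at most $d$ in each variable, then $|\cX|\le\min\{f(\bc)-t,\ s+(1+2^dn)t|\cY|\}|\cY|$~\cite{E24}. For binary variables, $|\cX|\le s|\cY|$~\cite{BGKM04}.
\item[(B3)] For a {\it second-order cone} (SOC) inequality $\|A\bx\|+\bb^\top\bx\le t$, with $A\in\RR_+^{d\times n}$ and $\bb\in\RR^n_+$, one has $|\cX|\le O(n)^{2d+1}|\cY|$. If $\bb=\bzero$, then also $|\cX|=O(n^2|\cY|^2)$~\cite{E24}.
\item[(B4)] For a {\it positive semidefinite} (PSD) inequality $\sum_jA^jx_j\preceq T$, with $A^j,T\succeq0$ and $\rank(T)=d$, one has $|\cX|\le O(n)^{2d+1}|\cY|$~\cite{E24}.
\end{itemize}
Elbassioni~\cite{E24} closes with five questions, labelled (O1)--(O5) there. They ask whether the bounds (B2)--(B4) can be made polynomial in $d$, with (B2) also free of $t$ and $f(\bc)$. They also ask whether {\em GEN} is polynomial for a single inequality of each kind when the number of variables per term, the dimension or the rank is fixed.

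\paragraph{Main results.} We prove the following.
\begin{itemize}
\item[(B5)] If $f$ is a sum of $s$ products of at most $p$ non-negative single-variable monotone functions, then $|\cX|\le 2sp\ln(2ep)|\cY|$ (Theorem~\ref{t-sep}). For this class the bound is tight up to the logarithm. It gives $O(sn\log(2n))|\cY|$ for every polynomial with non-negative coefficients, which answers (O1).
\item[(B6)] Every SOC inequality satisfies $|\cX|\le Cn|\cY|$, where $C$ is an absolute constant (Theorem~\ref{t-soc}). This is optimal up to the value of $C$, and answers (O3).
\item[(B7)] {\em GEN}$(\cY)$ is solvable in deterministic polynomial time for any fixed number of inequalities, each being an SOC inequality of {\it arbitrary} dimension or a polynomial inequality with a bounded number of variables per term (Corollary~\ref{c-gen}). This answers (O2) and (O4). Under ETH, neither the number of inequalities nor the number of variables per term can be left unbounded.
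\item[(B8)] For a PSD inequality of rank $d\le n$ we have $|\cX|\le O(n/d)^d|\cY|$, and the ratio $|\cX|/|\cY|$ can be $\Omega(n/d)^d$. Problem {\em GEN}$(\cY)$ is polynomial for fixed $d$ and NP-hard for unbounded $d$ (Theorems~\ref{t-psd}, \ref{t-low} and~\ref{t-psdalg}). This answers both parts of (O5).
\end{itemize}

The bounds (B5) and (B6) come from a common method: we attach random chains to the members of $\cY$ and show that each member of $\cX$ has a substantial chance of lying on one of them. Section~\ref{s-app} lists applications, and Sections~\ref{s-sep}--\ref{s-psd} treat the three kinds of inequalities. In algorithmic statements all data are rational, $\bc$ is given in binary, and the single-variable functions can be evaluated in polynomial time (for polynomials, the exponents are given in unary).

We prove each dual bound for one inequality and for an {\it arbitrary} non-empty set $\cY$ of its feasible vectors. Since an infeasible vector of~\eqref{mon} violates one of the $r$ inequalities, the bounds add up to a bound for the system. We use one more convention throughout. For $\bx\in\cI(\cY)$ and $j\in\supp(\bx)$, we fix a {\it witness} $\by^j\in\cY$ with $\by^j\ge\bx-\bone^j$. As $\by^j\not\ge\bx$,
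\begin{equation}\label{wit}
y^j_j=x_j-1,\qquad \bx\wedge\by^j=\bx-\bone^j,\qquad \bx\le\by^j+\bone^j\in\cC .
\end{equation}

\section{Some Applications}\label{s-app}

\paragraph{Chance-constrained knapsacks.}
Let the item sizes in knapsack $i\in[r]$ form a Gaussian vector $\bw^i$ with mean $\bb^i\ge\bzero$ and covariance matrix $\Sigma^i$. For $\alpha_i\in[\frac12,1)$, the constraint $\Pr[(\bw^i)^\top\bx\le t_i]\ge\alpha_i$ reads
\[
\sqrt{\bx^\top Q^i\bx}+(\bb^i)^\top\bx\le t_i,\qquad Q^i:=\Phi^{-1}(\alpha_i)^2\,\Sigma^i,
\]
where $\Phi$ is the standard normal distribution function. We regard $Q^i$ as the input. Quasi-polynomial generation of the maximal packings was obtained in~\cite{E24} for covariance matrices of bounded completely positive rank, and for independent sizes whose means and variances are ordered alike. By (B6), it suffices that no two sizes be negatively correlated. For a fixed number of knapsacks, (B7) gives incremental polynomial time.

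\paragraph{Weighted partial covers.}
Given a hypergraph $\cH$ with edge weights $a_H>0$, consider the minimal vertex sets that leave edges of total weight at most $t$ uncovered. Their complements are the maximal binary solutions of $\sum_{H\in\cH}a_H\prod_{j\in H}x_j\le t$, and they can be generated in incremental quasi-polynomial time~\cite{BGKM04}. By (B7), incremental polynomial time suffices for hypergraphs with edges of bounded size, for any weights and any $t$.

\paragraph{Quantum hypergraph covers.}
Let $A_1,\ldots,A_n$ be Hermitian PSD matrices of order $d$ with $\sum_jA_j\succeq I$. As observed in~\cite{E24}, the minimal sets $J$ with $\sum_{j\in J}A_j\succeq I$ are the complements of the maximal binary solutions of $\sum_jA_jx_j\preceq\sum_jA_j-I$. Separating real and imaginary parts turns this into a real PSD inequality of order $2d$. For fixed $d$, (B8) improves the generation time from incremental quasi-polynomial to incremental polynomial.

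\section{Sums of Separable Functions and Polynomial Inequalities}\label{s-sep}

Let $\cH$ be a family of non-empty subsets of $[n]$, possibly with repetitions, and let
\begin{equation}\label{sep}
f=\sum_{H\in\cH}f_H,\qquad f_H(\bx)=\prod_{j\in H}f_j^H(x_j),
\end{equation}
where each $f^H_j$ is non-negative and monotone. A polynomial with non-negative coefficients has this form once its constant term is moved to the threshold.

\begin{theorem}\label{t-sep}
Let $f$ be of the form~\eqref{sep}, and let $\cY$ be a non-empty set of feasible vectors for $f(\bx)\le t$. Then
\[
|\cI(\cY)\cap\cI(\cF)|\le 2|\cY|\sum_{H\in\cH}|H|\ln(2e|H|).
\]
\end{theorem}

We first introduce some tools, which are used again in the next section. The counting principle is the one in Lubell's proof of Sperner's theorem~\cite{L66}.

\begin{lemma}\label{l-chain}
Let $\cX\subseteq\cC$ be an antichain, let $\Gamma_1,\ldots,\Gamma_N$ be random chains in $\cC$, and let $\beta_1,\ldots,\beta_N\ge0$. If $\sum_i\beta_i\Pr[\bx\in\Gamma_i]\ge1$ for all $\bx\in\cX$, then $|\cX|\le\sum_i\beta_i$.
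\end{lemma}
\begin{proof}
Sum over $\bx\in\cX$ and use $|\cX\cap\Gamma_i|\le1$.
\end{proof}

The {\it M\"obius coefficients} $\hat h$ of a function $h$ on $\cC$ are defined by $h(\bx)=\sum_{\bz\le\bx}\hat h(\bz)$. With $f^H_j(-1):=0$, we have $\hat f_H(\bz)=\prod_{j\in H}(f^H_j(z_j)-f^H_j(z_j-1))$ if $\supp(\bz)\subseteq H$, and $\hat f_H(\bz)=0$ otherwise. Hence $\hat f\ge0$, a fact already exploited in~\cite{E24}. For $h$ with $\hat h\ge0$, $\bw\in\cC$ and $1\le v\le w_k$, put
\[
\delta_h(\bw,k,v):=\sum_{\bz\le\bw:~z_k=v}\hat h(\bz).
\]
This quantity is monotone in $\bw$, and $\delta_h(\bw,k,w_k)=h(\bw)-h(\bw-\bone^k)$.

A {\it clock} of rate $\lambda\ge0$ is a random time that exceeds $\zeta$ with probability $e^{-\lambda\zeta}$. Different clocks are independent. Given $h$ with $\hat h\ge0$, attach to every $\bz\in\cC$ a clock of rate $\hat h(\bz)$. Let $Z(\by,\zeta)$ be the join of those $\bz\le\by$ whose clocks have rung by time $\zeta$. For a {\it seed} $\bs\in\cC$, define the random chain
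\[
\Gamma(h,\by,\bs):=\{\bs\vee Z(\by,\zeta)~|~\zeta\ge0\}.
\]
Suppose that $\by=\by^j$ is a witness for $\bx$, and put $\bx^-:=\bx-\bone^j$. Call the clock of $\bz$ {\it stray} if $\bz\le\by$ and $\bz\not\le\bx^-$. The stray clocks have total rate $h(\by)-h(\bx^-)$ and are independent of $Z(\bx^-,\cdot)$. Moreover,
\begin{equation}\label{hit}
\text{if no stray clock has rung by time $\zeta$ and }\bs\vee Z(\bx^-,\zeta)=\bx,\text{ then }\bx\in\Gamma(h,\by,\bs).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t-sep}]
We use only that $\cX\subseteq\cI(\cY)$ and that $f(\bx)>f(\by)$ for all $\bx\in\cX$ and $\by\in\cY$. These finitely many strict inequalities survive a small perturbation of $f$. So we may assume that all $f^H_j$ are positive and strictly increasing.

For $k\in H\in\cH$ and $1\le v\le c_k$, attach to the pair $(k,v)$ an {\it $H$-clock} of rate
\[
w_{H,k}(v):=\ln\big(f^H_k(v)/f^H_k(v-1)\big)>0.
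\]
Let $R_H(\bu,\tau)$ be the join of the vectors $v\bone^k\le\bu$ for which the $H$-clock of $(k,v)$ has rung by time $\tau$. By telescoping,
\begin{equation}\label{tele}
\Pr[R_H(\bu,\tau)\le\bz]=\big(f_H(\bz)/f_H(\bu)\big)^\tau\qquad\text{for }\bz\le\bu .
\end{equation}
In particular, $\Pr[R_H(\bu,1)=\bz]=\hat f_H(\bz)/f_H(\bu)$ for $\bz\le\bu$.

Put $L_H:=\ln(2|H|)$. For $\by\in\cY$ and $j\in H\in\cH$ with $y_j<c_j$, choose $\tau$ uniformly from $[0,\tau_0]$, where $\tau_0:=\min\{1,L_H/w_{H,j}(y_j+1)\}$, and define
\[
\Gamma_{\by,H,j}:=\Gamma\big(f,\ \by,\ (y_j+1)\bone^j\vee R_H(\by,\tau)\big).
\]
By Lemma~\ref{l-chain}, it is enough to prove for each $\bx\in\cX$ that
\begin{equation}\label{goal1}
\sum_{j\in\supp(\bx)}\ \sum_{H\ni j}(1+L_H)\Pr[\bx\in\Gamma_{\by^j,H,j}]\ge\frac12 .
\end{equation}

Fix $\bx\in\cX$. We compare the chains with the following experiment. For each $H\in\cH$, {\it rounds} of type $H$ arrive in an independent Poisson process of rate $f_H(\bx)$. Each round carries its own copy of the $H$-clocks, and its {\it outcome} is the corresponding vector $R_H(\bx,1)$. The round {\it hits} $k\in\supp(\bx)\cap H$ if its clock $(k,x_k)$ is at most $1$. The value of that clock is then the {\it delay} of the hit. The rounds hitting $k$ arrive at rate $\lambda_k:=f(\bx)-f(\bx-\bone^k)\ge f(\bx)-f(\by^k)>0$.

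Almost surely there is a first round by which all of $\supp(\bx)$ has been hit. Let $H^*$ be its type, and let $J\subseteq H^*$ be the set of indices that it is the first to hit. Let $j^*$ be the member of $J$ with the largest delay, and let $\tau^*$ be this delay. Condition on the arrival times, the types and the sets of indices hit, for all rounds. This fixes $H^*$ and $J$. The delay of $k\in J$ is then a clock conditioned to be at most $1$, so it exceeds $L_{H^*}/w_{H^*,k}(x_k)$ with probability at most $e^{-L_{H^*}}=1/(2|H^*|)$. A union bound over $J$ gives
\begin{equation}\label{half}
\sum_{j\in\supp(\bx)}\sum_{H\ni j}P_{H,j}\ge\frac12,\quad\text{where }P_{H,j}:=\Pr\Big[H^*=H,\ j^*=j,\ \tau^*\le \frac{L_H}{w_{H,j}(x_j)}\Big].
\end{equation}

Now fix $j$ and $H$, and write $\by:=\by^j$, $\bx^-:=\bx-\bone^j$ and $w:=w_{H,j}(x_j)$. By~\eqref{wit}, the chain $\Gamma_{\by,H,j}$ uses $\tau_0=\min\{1,L_H/w\}$. Let
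\[
G(\tau,\zeta):=\Pr\big[x_j\bone^j\vee R_H(\bx^-,\tau)\vee Z(\bx^-,\zeta)=\bx\big].
\]
The first round hitting $j$ has type $H$, delay $\tau\in[0,1]$ and arrival time $\zeta$ with density $f_H(\bx)we^{-w\tau}e^{-\lambda_j\zeta}$. Its other clocks are independent of $\tau$ and $\zeta$. The rounds that do not hit $j$ form an independent Poisson process, in which each outcome $\bz\le\bx^-$ has rate $\sum_{H'}\hat f_{H'}(\bz)=\hat f(\bz)$. Up to a null event, $j^*=j$ holds exactly when every other index of $\supp(\bx)$ is hit either before time $\zeta$, or in this round with delay at most $\tau$. Therefore
\begin{equation}\label{PHj}
P_{H,j}=\int_0^{\tau_0}\!\!\int_0^\infty f_H(\bx)\,w\,e^{-w\tau}e^{-\lambda_j\zeta}\,G(\tau,\zeta)\,d\zeta\,d\tau .
\end{equation}

We turn to the chain $\Gamma_{\by,H,j}$. Given $\tau$, the event $R_H(\by,\tau)\le\bx^-$ has probability $e^{-w\tau}(f_H(\bx)/f_H(\by))^\tau$ by~\eqref{tele}. It is independent of $R_H(\bx^-,\tau)$, and it implies $R_H(\by,\tau)=R_H(\bx^-,\tau)$. The stray clocks have total rate $f(\by)-f(\bx^-)<\lambda_j$. Hence the first of them can be coupled to ring after a clock $\zeta$ of rate $\lambda_j$ that is independent of $\tau$ and of all non-stray clocks. By~\eqref{hit},
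\begin{equation}\label{PG}
\Pr[\bx\in\Gamma_{\by,H,j}]\ge\frac1{\tau_0}\int_0^{\tau_0}\!\!\int_0^\infty\Big(\frac{f_H(\bx)}{f_H(\by)}\Big)^{\tau}\lambda_j\,e^{-w\tau}e^{-\lambda_j\zeta}\,G(\tau,\zeta)\,d\zeta\,d\tau .
\end{equation}

To compare the integrands, let $M:=\max\{f_H(\bx),f_H(\by)\}$. All terms of $f$ are monotone and $f(\by)<f(\bx)$, so
\[
\lambda_j\ge M-f_H(\bx^-)\ge(1-e^{-w})M\ge\frac{wM}{1+w}.
\]
Also $(f_H(\bx)/f_H(\by))^\tau\ge f_H(\bx)/M$, since $\tau\le1$. Thus~\eqref{PHj} and~\eqref{PG} give
\[
\Pr[\bx\in\Gamma_{\by,H,j}]\ge\frac{P_{H,j}}{\tau_0(1+w)}\ge\frac{P_{H,j}}{1+L_H},
\]
and~\eqref{goal1} follows from~\eqref{half}.
\end{proof}

\begin{remark}
Theorem~\ref{t-sep} is tight up to the logarithmic factor. Partition $[n]$ into non-empty sets $U$ and $V$, and consider $\sum_{j\in U}x_j\prod_{k\in V}(1+|U|x_k)\le|U|$ over $\{0,1\}^n$. A vector is feasible exactly when its support lies in $U$ or in $V$. Hence $|\cF|=2$ and $|\cI(\cF)|=|U||V|\ge\frac14|\cF|\sum_H|H|$.
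\end{remark}

Next we show that, when the terms have bounded size, the dualization instances met during joint generation are easy.

\begin{theorem}\label{t-dual}
Fix $p,r\ge1$, and let $g_1,\ldots,g_r$ be given functions of the form~\eqref{sep} with $|H|\le p$ in every term. Suppose that for all $\bu\in\cB$ and $\by\in\cY$ there is an $i\in[r]$ with $g_i(\bu)>g_i(\by)$. Then DUAL$(\cC,\cY,\cB)$ can be solved in deterministic polynomial time.
\end{theorem}

The proof intersects the witnesses of a bounded number of coordinates, as in the sub-transversal criterion of~\cite{BGH98}. It then branches on vectors that are dominated by most of the relevant members of $\cB$, in the spirit of the frequent variables of~\cite{FK96}. The branching is done by the following lemma, which is proved in the appendix.

\begin{lemma}\label{l-sample}
Fix $p$. Let $\cB\subseteq\cC$, and let $\pi$ be an explicitly listed probability distribution on vectors $\bz\in\cC$ with $|\supp(\bz)|\le p$. One can compute in polynomial time a family $\cV(\pi)\subseteq\cC$ with the following property. For each $\bx\in\cC$ with $\pi[\bz\le\bx]\le\frac18$, some $\bv\in\cV(\pi)$ dominates $\bx$ but dominates no $\bu\in\cB$ with $\pi[\bz\not\le\bu]\le\frac1{60}$.
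\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t-dual}]
By~\eqref{wit}, the $k$th coordinate of a member of $\cI(\cY)$ is $0$ or equals $y_k+1\le c_k$ for some $\by\in\cY$. Restrict the box to these values, round the members of $\cY$ down to the resulting grid, and renumber the values consecutively. This preserves $\cI(\cY)$ and the hypotheses, so we may assume $c_k\le|\cY|$ for all $k$. Each $\hat g_i$ vanishes on vectors with more than $p$ non-zero coordinates, and can now be listed in polynomial time. We write $\delta_i$ for $\delta_{g_i}$.

We construct a list $\cZ\subseteq\cC$ of polynomial size such that
\begin{equation}\label{list}
\text{each $\bx\in\cI(\cY)\setminus\cB$ is dominated by some $\bv\in\cZ$ that dominates no member of $\cB$.}
\end{equation}
This suffices. Search $\cZ$ for a vector that is dominated by no member of $\cY$ and dominates no member of $\cB$. If there is none, then $\cB=\cI(\cY)$ by~\eqref{list}. Otherwise, lowering this vector greedily gives a member of $\cI(\cY)\setminus\cB$.

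Let $m:=60pr$. Let $\cW_q$ be the set of meets of at most $q$ vectors of $\cC$, each of which either has the form $\by+\bone^j$ with $\by\in\cY$, or differs from $\bc$ in one coordinate. For fixed $q$, this set can be listed in polynomial time.

Fix $\bx\in\cI(\cY)\setminus\cB$, and put $\lambda_{ik}:=\delta_i(\bx,k,x_k)$ for $k\in\supp(\bx)$. Say that a vector $\bw\ge\bx$ {\it resolves $k$ with colour $i$} if
\[
\delta_i(\bw,l,v)<\lambda_{ik}\quad\text{for all }l\in[n]\text{ and }x_l<v\le w_l .
\]
If this fails, then lowering a suitable coordinate $w_l$ to $x_l$ decreases $g_i(\bw)$ by at least $\lambda_{ik}$. Call $k\in\supp(\bx)$ {\it resolved} if some $\bw\in\cW_{m+8r}$ resolves it with some colour, and in that case fix one such vector and colour for $k$.

\smallskip
{\it Case 1: fewer than $m$ indices are unresolved.} For each colour $i$ in use, let $k_i$ minimize $\lambda_{ik}$ among the indices $k$ of colour $i$. Let $\bw\in\cW_{r(m+8r)}$ be the meet of the vectors fixed for the $k_i$, and let
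\[
P_i:=\{(l,v)~|~1\le v\le w_l,\ \delta_i(\bw,l,v)\ge\lambda_{ik_i}\}.
\]
By the monotonicity of $\delta_i$, every $(l,v)\in P_i$ has $v\le x_l$, and $(k,x_k)\in P_i$ for every $k$ of colour $i$. So $\bx$ is the join of the vectors $v\bone^l$ with $(l,v)\in\bigcup_iP_i$ and of fewer than $m$ further vectors of the form $v\bone^l$. Once $\bw$ is given, $P_i$ is an initial segment of the pairs sorted by decreasing $\delta_i(\bw,l,v)$, which leaves at most $n|\cY|+1$ choices for it. We put into $\cZ$ the joins arising from all choices of $\bw$, of the segments, and of the further vectors. There are polynomially many, and $\bx$ is among them. Since $\cI(\cY)$ is an antichain, \eqref{list} holds for $\bx$ with $\bv=\bx$.

\smallskip
{\it Case 2: there is a set $J$ of $m$ unresolved indices.} Let $\bw:=\bigwedge_{j\in J}(\by^j+\bone^j)\in\cW_m$. By~\eqref{wit}, we have $\bw\ge\bx$, and $w_j=x_j\ge1$ and $\bw-\bone^j\le\by^j$ for $j\in J$. For each $i\in[r]$ in turn, take $j\in J$ with the largest $\lambda_{ij}$ and apply the lowering step above eight times. This is possible because $j$ is unresolved and all vectors encountered lie in $\cW_{m+8r}$. We obtain $\bw'\in\cW_{m+8r}$ with
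\begin{equation}\label{drop}
\bx\le\bw'\le\bw,\qquad g_i(\bw)-g_i(\bw')\ge8\lambda_{ij}\quad\text{for all }i\in[r],\ j\in J.
\end{equation}
For $j\in J$ put $\Delta_{ij}:=g_i(\bw)-g_i(\bw-\bone^j)$. If $\Delta_{ij}>0$, let $\pi_{ij}$ be the distribution that gives probability $\hat g_i(\bz)/\Delta_{ij}$ to each $\bz\le\bw$ with $z_j=w_j$. We claim that for every $\bu\in\cB$ with $\bu\le\bw'$ there is a pair $(i,j)$ with $\Delta_{ij}>0$ and
\begin{equation}\label{pair}
\pi_{ij}[\bz\not\le\bu]\le\tfrac1{60},\qquad\pi_{ij}[\bz\le\bx]\le\tfrac18 .
\end{equation}

Indeed, for each $j\in J$ some $i$ has $g_i(\bu)>g_i(\by^j)\ge g_i(\bw-\bone^j)$. One value of $i$ serves a set $J'\subseteq J$ of at least $60p$ indices. Thus $D:=g_i(\bw)-g_i(\bu)$ satisfies $0\le D<\Delta_{ij}$ for all $j\in J'$. Now $D$ is the sum of $\hat g_i(\bz)$ over the vectors $\bz\le\bw$ with $\bz\not\le\bu$, and each $\bz$ contributing to it has at most $p$ non-zero coordinates. Hence
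\[
\sum_{j\in J'}\Delta_{ij}\,\pi_{ij}[\bz\not\le\bu]\le pD .
\]
For some $j\in J'$ the summand is at most $D/60$, which gives the first inequality in~\eqref{pair}. The second holds because $\pi_{ij}[\bz\le\bx]=\lambda_{ij}/\Delta_{ij}$ and $\Delta_{ij}>D\ge8\lambda_{ij}$ by~\eqref{drop}.

For each pair with $\Delta_{ij}>0$ and $\pi_{ij}[\bz\le\bx]\le\frac18$, take the vector $\bv^{ij}\in\cV(\pi_{ij})$ provided by Lemma~\ref{l-sample}. By the claim, the meet of $\bw'$ and these vectors dominates $\bx$ and dominates no member of $\cB$. The distribution $\pi_{ij}$ depends only on $\bw$, $i$ and $j$. So we put into $\cZ$ the meets arising from all choices of $\bw\in\cW_m$, of $\bw'\in\cW_{m+8r}$, of at most $rm$ pairs $(i,j)$, and of one member of $\cV(\pi_{ij})$ for each pair. There are polynomially many, and~\eqref{list} holds in this case too.
\end{proof}

\section{Second-order Cone Inequalities}\label{s-soc}

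Let $Q$ be a PSD matrix with non-negative entries and let $\bb\in\RR^n_+$. We use the term SOC inequality for
\begin{equation}\label{soc}
f(\bx):=\sqrt{g(\bx)}+\bb^\top\bx\le t,\qquad\text{where }g(\bx):=\bx^\top Q\bx .
\end{equation}
The inequalities in (B3) are the special case $Q=A^\top A$.

\begin{theorem}\label{t-soc}
There is an absolute constant $C$ such that, for every inequality~\eqref{soc} and every non-empty set $\cY$ of its feasible vectors,
\[
|\cI(\cY)\cap\cI(\cF)|\le Cn|\cY| .
\]
\end{theorem}

The inequality $\sum_jx_j\le0$ over $\{0,1\}^n$ has $|\cF|=1$ and $|\cI(\cF)|=n$, so only the constant can be improved. The value of $C$ that our proof gives is very large.

As before, we use only that $f(\bx)>f(\by)$ for $\bx\in\cX\subseteq\cI(\cY)$ and $\by\in\cY$. So we may assume that $Q$ is positive definite. The M\"obius coefficients of $f$ need not be non-negative, and we therefore run the chains on a quadratic approximation of $f$. For $\by\in\cY$ and $j\in[n]$ with $y_j<c_j$, let
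\[
\theta':=\sqrt{g(\by+\bone^j)},\qquad h(\bz):=\frac{g(\bz)}{2\theta'}+\bb^\top\bz,\qquad \kappa:=h(\by+\bone^j)-h(\by)>0 .
\]
Then $\hat h\ge0$. Choose $\sigma$ uniformly from $[0,200\kappa]$. Let $\bs$ be the join of $(y_j+1)\bone^j$ and of all vectors $v\bone^k$ with $1\le v\le y_k$ and $\delta_h(\by,k,v)>\sigma$. Define $\Gamma_{\by,j}:=\Gamma(h,\by,\bs)$.

Fix $\bx\in\cX$. Let $S:=\supp(\bx)$, and let $\lambda_k:=f(\bx)-f(\bx-\bone^k)>0$ for $k\in S$. Multiplying $f$ by a positive number multiplies $h$ and $\kappa$ by the same number, and leaves the distribution of every chain unchanged. So in analysing $\bx$ we may assume $\min_{k\in S}\lambda_k=1$. The next lemma says that $h$ nearly preserves the differences $\lambda_k$. Its proof is a direct calculation, given in the appendix.

\begin{lemma}\label{l-est}
Let $j\in S$ satisfy $\lambda_j\le2$, and let $h$ and $\kappa$ be defined as above for $\by:=\by^j$ and $j$. Put $\bx^-:=\bx-\bone^j$, and $\mu_k:=h(\bx^-)-h(\bx^--\bone^k)$ for $k\in S\setminus\{j\}$. Then
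\begin{itemize}
\item[(i)] $h(\by)-h(\bx^-)\le\lambda_j$ and $\frac1{100}\le\kappa\le6$;
\item[(ii)] $\lambda_k/3400\le\mu_k\le\lambda_k$ for all $k\in S\setminus\{j\}$;
\item[(iii)] $\sum_{k:\,\mu_k\le2}(\lambda_k-\mu_k)\le7000$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t-soc}]
Choose an absolute constant $\epsilon\in(0,1)$ so small that
\begin{equation}\label{eps}
3\epsilon^{3/4}+7000\,(i+2)^2\,(\epsilon2^{-i})^{1/6800}\le\tfrac12\qquad\text{for all }i\ge0 .
\end{equation}
This is possible because $(i+2)^22^{-i/6800}$ is bounded. We show that
\begin{equation}\label{goal2}
\sum_{j\in S}\Pr[\bx\in\Gamma_{\by^j,j}]\ge\frac{\epsilon}{7200}.
\end{equation}
There are at most $n|\cY|$ chains, so Lemma~\ref{l-chain} then gives the theorem with $C=7200/\epsilon$.

We first discard some values of $\sigma$, by the argument of Borel's growth lemma. For $\sigma\ge1$, let $N(\sigma):=|\{k\in S~|~\lambda_k\le\sigma\}|\ge1$. Associate with $\sigma\in[1,2]$ the numbers $i:=\lfloor\log_2N(\sigma)\rfloor$ and $\eta:=(i+2)^{-2}$, and call $\sigma$ {\it regular} if $N(\sigma+\eta)<2^{i+1}$. The irregular values with a given $i$ lie in an interval of length $(i+2)^{-2}$, which ends at the $2^{i+1}$th smallest of the $\lambda_k$. Since $\sum_{i\ge0}(i+2)^{-2}<\frac23$, the regular values have measure at least $\frac13$.

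Fix a regular $\sigma$, let $P:=\{k\in S~|~\lambda_k\le\sigma\}$, and define $\zeta>0$ by $\sum_{k\in P}e^{-\lambda_k\zeta}=\epsilon$. As $1\le\lambda_k\le2$ on $P$ and $2^i\le|P|<2^{i+1}$,
\begin{equation}\label{time}
e^{-\zeta}\le(\epsilon2^{-i})^{1/2}\qquad\text{and}\qquad e^{\eta\zeta}\le(2^{i+1}/\epsilon)^{\eta}\le(2/\epsilon)^{1/4}.
\end{equation}
By regularity, fewer than $|P|$ indices have $\sigma<\lambda_k\le\sigma+\eta$. For each of them, $e^{-\lambda_k\zeta}$ is smaller than every term of the sum over $P$. Hence
\begin{equation}\label{two}
\sum_{k\in S:\ \lambda_k\le\sigma+\eta}e^{-\lambda_k\zeta}\le2\epsilon .
\end{equation}

Let $j\in P$, adopt the notation of Lemma~\ref{l-est}, and consider $\Gamma_{\by,j}$ with this value of $\sigma$. If $x_k<v\le y_k$, then $\delta_h(\by,k,v)\le h(\by)-h(\bx^-)\le\lambda_j\le\sigma$. So the seed satisfies $\bs\le\bx$, and $s_j=x_j$. For $k\in S\setminus\{j\}$ we have $\delta_h(\by,k,x_k)\ge\delta_h(\bx^-,k,x_k)=\mu_k$. So $s_k=x_k$ unless $k$ belongs to
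\[
U:=\{k\in S\setminus\{j\}~|~\mu_k\le\sigma\}.
\]
For $k\in U$, the $k$th coordinate of $Z(\bx^-,\zeta)$ is less than $x_k$ with probability $e^{-\mu_k\zeta}$. We bound the sum of these probabilities in two parts.
\begin{itemize}
\item The indices $k\in U$ with $\mu_k\ge\lambda_k-\eta$ have $\lambda_k\le\sigma+\eta$. By~\eqref{time} and~\eqref{two}, they contribute at most $2\epsilon e^{\eta\zeta}\le3\epsilon^{3/4}$.
\item By Lemma~\ref{l-est}(ii) and~(iii), $U$ has at most $7000/\eta$ other indices, and each of them contributes at most $e^{-\zeta/3400}\le(\epsilon2^{-i})^{1/6800}$.
\end{itemize}
By~\eqref{eps}, it follows that $\bs\vee Z(\bx^-,\zeta)=\bx$ with probability at least $\frac12$. Independently, no stray clock rings by time $\zeta$ with probability at least $e^{-\lambda_j\zeta}$. Thus~\eqref{hit} gives
\[
\sum_{j\in P}\Pr[\bx\in\Gamma_{\by^j,j}~|~\sigma]\ge\frac12\sum_{j\in P}e^{-\lambda_j\zeta}=\frac\epsilon2 .
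\]
By Lemma~\ref{l-est}(i), in each chain $\Gamma_{\by^j,j}$ with $\lambda_j\le2$ the variable $\sigma$ has density at least $1/1200$ on all of $[1,2]$. Integrating over the regular values yields~\eqref{goal2}.
\end{proof}

Combining the two dual bounds with Theorem~\ref{t-dual} gives the following.

\begin{corollary}\label{c-gen}
Consider a system~\eqref{mon} in which each $f_i$ has the form~\eqref{sep} or~\eqref{soc}. Then GEN$(\cY)$ can be solved in quasi-polynomial time. It can be solved in deterministic polynomial time if the number of inequalities and the sizes of the sets $H$ in~\eqref{sep} are bounded by constants.
\end{corollary}
\begin{proof}
An SOC inequality can be tested exactly, as $\bb^\top\bx\le t$ and $g(\bx)\le(t-\bb^\top\bx)^2$. By Theorems~\ref{t-sep} and~\ref{t-soc}, joint generation makes polynomially many calls to {\em DUAL}, which proves the first statement. In each call, $\cY$ consists of feasible vectors and $\cB$ of infeasible ones. If $\bu$ violates~\eqref{soc} and $\by$ satisfies it, then $g(\bu)>g(\by)$ or $\bb^\top\bu>\bb^\top\by$. Both of these functions have the form~\eqref{sep} with at most two variables per term. So Theorem~\ref{t-dual} applies, with at most $2r$ functions.
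\end{proof}

\begin{remark}
The independent sets of a hypergraph $\cH$ are the binary solutions of the single inequality $\sum_{H\in\cH}\prod_{j\in H}x_j\le0$. They are also the binary solutions of the linear system $\sum_{j\in H}x_j\le|H|-1$, $H\in\cH$. By~\cite{KKW26}, neither restriction in Corollary~\ref{c-gen} can therefore be dropped unless ETH fails. For unrestricted systems over $\{0,1\}^n$, our dual bounds and~\cite{EGR26} solve instances of GEN of size $N$ in time $N^{O(\sqrt{\log N/\log\log N})}$, and the order of this exponent is optimal under ETH.
\end{remark}

\section{Positive Semidefinite Matrix Inequalities}\label{s-psd}

Let $A^1,\ldots,A^n$ and $T$ be real symmetric PSD matrices of the same order, and consider
\begin{equation}\label{psd}
f(\bx):=\sum_{j=1}^nA^jx_j\preceq T,\qquad\bx\in\cC .
\end{equation}
Let $L$ be the range of $T$ and let $d:=\rank(T)$. The case $d=0$ is trivial. We assume $1\le d\le n$; if $n<d$, one can add variables with $c_j=0$. Call an index $j$ {\it blocked} if the range of $A^j$ is not contained in $L$. Every vector with $x_j>0$ is then infeasible.

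As in~\cite{E24}, we view~\eqref{psd} as an infinite family of linear inequalities and apply the truncation argument of~\cite{C87,BEGKM02}. The gain comes from comparing all weights with a single one, instead of sorting them. We need the following form of Warren's theorem.

\begin{fact}[see {\cite[Section 6.2]{M02}}]\label{f-sign}
For $m\ge k\ge2$, any $m$ real polynomials of degree at most $D$ in $k$ variables have at most $(50Dm/k)^k$ sign patterns.
\end{fact}

\begin{theorem}\label{t-psd}
For every non-empty set $\cY$ of feasible vectors for~\eqref{psd},
\[
|\cI(\cY)\cap\cI(\cF)|\le n\Big(\frac{200n}{d}\Big)^{d-1}|\cY| .
\]
\end{theorem}
\begin{proof}
If $\bx\in\cX$ has a blocked index $j$ in its support, then $\bx=\bone^j$ by minimality. Otherwise, some $\bu\in L$ has $\bu^\top f(\bx)\bu>\bu^\top T\bu$. This condition is open and invariant under scaling, so we may assume that the last coordinate of $\bu$ in a fixed basis of $L$ is $1$. Put $w_k:=\bu^\top A^k\bu\ge0$, and choose $j\in\supp(\bx)$ with the smallest $w_j$. Since $\bw^\top\by^j<\bw^\top\bx$, the non-negative integer vector $\by^j+\bone^j-\bx$ has weight less than $w_j$. So it vanishes wherever $w_k\ge w_j$. On the other hand, $x_k=0$ wherever $w_k<w_j$. Thus $\bx$ is determined by $j$, $\by^j$ and the signs of the $n$ numbers $w_k-w_j$.

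For fixed $j$, these numbers are polynomials of degree at most $2$ in the $d-1$ free coordinates of $\bu$. They have one sign pattern if $d=1$, at most $4n+1$ if $d=2$, and at most $(100n/(d-1))^{d-1}$ if $d\ge3$, by Fact~\ref{f-sign}. So each index $j$, blocked or not, accounts for at most $(200n/d)^{d-1}|\cY|$ members of $\cX$.
\end{proof}

Our lower bounds use one construction. It adds a cardinality constraint to a monotone span program in the sense of~\cite{KW93}.

\begin{lemma}\label{l-gadget}
Let $\cE$ be a family of subsets of $[n]$, let $G\subseteq[n]$, and let $q$ be an integer with $1\le q\le|G|$. Define PSD matrices of order $|\cE|+1$ by the following quadratic forms in the variables $u_0$ and $u_E$, $E\in\cE$:
\[
\bu^\top A^j\bu:=|G\cap\{j\}|\,u_0^2+2q\sum_{E\in\cE:\ j\in E}(u_E+ju_0)^2,\qquad \bu^\top T\bu:=\sum_{j=1}^n\bu^\top A^j\bu-qu_0^2 .
\]
A vector $\bx\in\{0,1\}^n$ with zero set $Z:=[n]\setminus\supp(\bx)$ satisfies~\eqref{psd} if and only if $|Z\cap G|\ge q$, or $|Z\cap E|\ge2$ for some $E\in\cE$.
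\end{lemma}
\begin{proof}
We have $T\succeq0$ because $q\le|G|$. Feasibility of $\bx$ means that $\sum_{j\in Z}\bu^\top A^j\bu\ge qu_0^2$ for all $\bu$. This clearly holds if $|Z\cap G|\ge q$. It also holds if $Z\cap E$ contains distinct $j$ and $k$, since $(u_E+ju_0)^2+(u_E+ku_0)^2\ge u_0^2/2$. If neither is the case, take $u_0=1$, and $u_E=-j$ whenever $Z\cap E=\{j\}$. The sum then equals $|Z\cap G|<q$.
\end{proof}

\begin{theorem}\label{t-low}
Let $\cC=\{0,1\}^n$.
\begin{itemize}
\item[(i)] For all integers $d\ge1$ and $k\ge3$, there is an inequality~\eqref{psd} with $n=dk$ and $\rank(T)=d$ for which
\[
|\cI(\cF)|\ge\frac1{9d}\Big(\frac nd\Big)^d|\cF| .
\]
For $k=3$ it has $|\cF|=n$ and $|\cI(\cF)|=3^{n/3-1}$.
\item[(ii)] When the rank is part of the input, it is NP-hard to decide whether a given $\cY\subseteq\cF$ differs from $\cF$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Partition $[n]$ into sets $G,E_1,\ldots,E_{d-1}$ of size $k$. Apply Lemma~\ref{l-gadget} with $\cE=\{E_1,\ldots,E_{d-1}\}$ and $q=k-2$. The matrix $T$ is positive definite of order $d$. The zero sets of the maximal feasible vectors are the pairs inside some $E_i$ and the $(k-2)$-subsets of $G$. So $|\cF|=d\binom k2$. The zero sets of the minimal infeasible vectors consist of one element of each $E_i$ and $k-3$ elements of $G$. So $|\cI(\cF)|=k^{d-1}\binom k3$. The ratio is $k^{d-1}(k-2)/(3d)\ge k^d/(9d)$.

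(ii) We reduce from the independent set problem, as was done for the dual family of a linear system in~\cite{BEGKM02}. Given a graph $([n],\cE)$ and $2\le q\le n$, apply Lemma~\ref{l-gadget} with $G=[n]$. The zero sets of the members of $\cF$ are the edges and the independent sets of size $q$. Let $\cY$ consist of the vectors whose zero set is an edge. Then $\cY\ne\cF$ if and only if the graph has an independent set of size $q$.
\end{proof}

Thus no dual bound polynomial in $n$, $d$ and $|\cY|$ exists for PSD inequalities, in contrast to Theorem~\ref{t-soc}. It remains to treat generation when the rank is fixed.

\begin{theorem}\label{t-psdalg}
For fixed $d$, problem GEN$(\cY)$ for the inequality~\eqref{psd} can be solved in deterministic polynomial time.
\end{theorem}

We set $c_j:=0$ for all blocked $j$, which does not change $\cF$. The algorithm rebuilds feasible vectors from infeasible ones, using a basis of maximum volume (a barycentric spanner, in the terminology of~\cite{AK08}).

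\begin{lemma}\label{l-span}
Fix $d$. Given $\cB\subseteq\cI(\cF)$, one can compute in polynomial time a list $\cZ\subseteq\cC$ with the following property. If $\bz$ is maximal among the vectors of $\cC$ that dominate no member of $\cB$, then $\bz$ belongs to $\cZ$ or dominates an infeasible member of $\cZ$.
\end{lemma}
\begin{proof}
Call an index $k$ {\it light} for a vector $\bw$ if $d^2A^k\preceq T-f(\bw)$, and {\it heavy} otherwise. Consider every join $\bw$ of at most $d$ vectors $\bx-\bone^j$ with $\bx\in\cB$ and $j\in\supp(\bx)$, and every $\bv\in\cC$ obtained from $\bw$ by at most $d^3$ unit increments. Put $\bv$ into $\cZ$, together with the vector obtained from $\bv$ by raising to $c_k$ each coordinate $k$ that is light for $\bw$. This takes polynomial time.

Let $\bz$ be as in the statement, and let $U:=\{k~|~z_k<c_k\}$. By maximality, for each $k\in U$ there is an $\bx^k\in\cB$ with $\bx^k\le\bz+\bone^k$ and $x^k_k=z_k+1$. As $\bx^k$ is minimal infeasible, $M_k:=T-f(\bx^k-\bone^k)$ satisfies $M_k\succeq0$ and $A^k\not\preceq M_k$. Both $A^k$ and $M_k$ have their ranges in $L$. So we can choose and scale $\bu_k\in L$ so that
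\[
\bu_k^\top A^k\bu_k>1\ge\bu_k^\top M_k\bu_k .
\]
Choose $J\subseteq U$ so that the vectors $\bu_j$, $j\in J$, form a basis of the span of all the $\bu_k$ and have the largest volume among such bases. Then $|J|\le d$. By Cramer's rule, each $\bu_k$ is a combination of this basis with coefficients in $[-1,1]$.

Let $\bw:=\bigvee_{j\in J}(\bx^j-\bone^j)\le\bz$. If $\bw$ is infeasible, we are done. Otherwise $M:=T-f(\bw)$ satisfies $0\preceq M\preceq M_j$ for all $j\in J$. The triangle inequality for the seminorm defined by $M$ gives, for every $k\in U$,
\[
\bu_k^\top M\bu_k\le d^2<d^2\,\bu_k^\top A^k\bu_k .
\]
So every $k\in U$ is heavy for $\bw$. Equivalently, $z_k=c_k$ for all light $k$. If $\sum_{k\text{ heavy}}(z_k-w_k)\le d^3$, it follows that $\bz\in\cZ$.

Otherwise $\bz$ dominates a vector $\bv=\bw+\sum_{s=1}^{d^3}\bone^{k_s}\in\cZ$ in which all the $k_s$ are heavy. Suppose that $\bv$ is feasible, that is, $\sum_sA^{k_s}\preceq M$. Then the range of each $A^{k_s}$ lies in the range of $M$. On that space, the matrices $M^{-1/2}A^{k_s}M^{-1/2}$ are PSD and their traces add up to at most $\rank(M)\le d$. But each of these $d^3$ matrices has an eigenvalue greater than $d^{-2}$, since $k_s$ is heavy. This contradiction shows that $\bv$ is infeasible.
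\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-psdalg}]
Call a feasible vector {\it new} if no member of $\cY$ dominates it. It is enough to find a new vector or to certify that there is none. We maintain a set $\cB\subseteq\cI(\cY)\cap\cI(\cF)$, initially empty. In each iteration we compute the list $\cZ$ of Lemma~\ref{l-span} and take the first of the following steps that applies.
\begin{itemize}
\item[(a)] If $\cZ$ contains a new vector, return it.
\item[(b)] If some infeasible member of $\cZ$ dominates no member of $\cB$, lower it by binary searches to a vector $\bx\in\cI(\cF)\setminus\cB$. If $\bx-\bone^j$ is new for some $j\in\supp(\bx)$, return it. Otherwise $\bx\in\cI(\cY)$; add $\bx$ to $\cB$ and start the next iteration.
\item[(c)] Report that $\cY=\cF$.
\end{itemize}
To justify (c), note that a feasible vector dominates no member of $\cB$, and hence lies below some $\bz$ as in Lemma~\ref{l-span}. Since (b) does not apply, $\bz$ dominates no infeasible member of $\cZ$. So $\bz$ is a feasible member of $\cZ$. Since (a) does not apply, a member of $\cY$ dominates $\bz$. Finally, Theorem~\ref{t-psd} bounds the number of iterations by a polynomial.
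\end{proof}

By forming block-diagonal matrices, Theorem~\ref{t-psdalg} extends to any fixed number of PSD inequalities of fixed rank.

\section{Some Open Questions}
The following points remain unsettled.
\begin{itemize}
\item[(Q1)] Can the logarithm be removed from Theorem~\ref{t-sep}?
\item[(Q2)] What is the best constant in Theorem~\ref{t-soc}? For linear inequalities it is $1$.
\item[(Q3)] The exponents in the running times of Corollary~\ref{c-gen} and Theorem~\ref{t-psdalg} are large. Can the maximal feasible vectors of one SOC inequality be generated with polynomial delay?
\item[(Q4)] Does~\eqref{psd} have a dual bound polynomial in $n$, $d$ and $|\cY|$ when $T$ is the identity matrix and all entries of the $A^j$ are non-negative? Theorem~\ref{t-low} does not cover this case.
\end{itemize}

\appendix
\section{Omitted Proofs}

\begin{proof}[Proof of Lemma~\ref{l-sample}]
Let $\cB':=\{\bu\in\cB~|~\pi[\bz\not\le\bu]\le\frac1{60}\}$. If $\cB'=\emptyset$, take $\cV(\pi)=\{\bc\}$. Otherwise, let $\ell\ge1$ be the least integer with $2^\ell>|\cB'|$, and let $N$ be the size of the support of $\pi$. Form a multiset $\Omega$ with $2\ell\lfloor2N\pi(\bz)\rfloor$ copies of each $\bz$. Then $|\Omega|\ge2\ell N$. So an event of probability $\rho$ under $\pi$ holds for at most $2\rho|\Omega|$ elements of $\Omega$.

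We remove exactly half of $\Omega$, in disjoint {\it blocks} of $\ell$ elements, by the method of pessimistic estimators~\cite{R88}. For a partial block $K$, define
\[
\Psi(K):=\sum_{\bu\in\cB'}16^{|\{\bz\in K~|~\bz\not\le\bu\}|},
\]
counting with multiplicity. Starting from $K=\emptyset$, we repeatedly add an unused element of $\Omega$ that minimizes $\Psi$. At least half of $\Omega$ is unused at all times. So for each $\bu\in\cB'$, at most a fraction $\frac4{60}=\frac1{15}$ of the unused elements have $\bz\not\le\bu$. A uniformly random unused element therefore at most doubles $\Psi$ in expectation, and the chosen element at most doubles it. A complete block has $\Psi(K)\le2^\ell|\cB'|<16^{\ell/2}$. Hence, in every block, each $\bu\in\cB'$ fails to dominate fewer than $\ell/2$ elements.

For each block, select some of its elements $\bz$ and an index $k(\bz)\in\supp(\bz)$ for each of them, in all possible ways. For each selection, put into $\cV(\pi)$ the largest $\bv\in\cC$ that has $v_{k(\bz)}<z_{k(\bz)}$ for all selected $\bz$. There are at most $2N$ blocks, and at most $(p+1)^\ell\le(2|\cB'|)^{\log_2(p+1)}$ selections per block. So the construction takes polynomial time.

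Suppose that $\pi[\bz\le\bx]\le\frac18$. Then $\bx$ dominates at most $|\Omega|/4$ elements of $\Omega$, so some block has at least $\ell/2$ elements $\bz\not\le\bx$. Select these, with indices $k(\bz)$ such that $z_{k(\bz)}>x_{k(\bz)}$. The resulting vector $\bv$ dominates $\bx$ and dominates no selected element. Each $\bu\in\cB'$ dominates some selected element, and so $\bv\not\ge\bu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-est}]
Let $\bw:=\by+\bone^j$ and $\theta:=\sqrt{g(\bx)}$, so that $0<\theta\le\theta'$. For $k\in S$, put
\[
a_k:=\theta-\sqrt{g(\bx-\bone^k)},\qquad \gamma_k:=g(\bx)-g(\bx-\bone^k)=2(Q\bx)_k-Q_{kk}=a_k(2\theta-a_k).
\]
Then $\lambda_k=a_k+b_k$, $0\le a_k\le\theta$, and $a_k\theta\le\gamma_k\le2a_k\theta$. In particular,
\begin{equation}\label{sums}
\sum_{k\in S}a_k\le\frac2\theta\sum_{k\in S}(Q\bx)_k\le2\theta,\qquad Q_{jj}+2\sum_{k\in S\setminus\{j\}}Q_{jk}\le\gamma_j\le4\theta .
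\end{equation}

(i) For $\bzero\le\bu\le\bv\le\bw$ we have $g(\bv)-g(\bu)\le2\theta'(\sqrt{g(\bv)}-\sqrt{g(\bu)})$, and hence $h(\bv)-h(\bu)\le f(\bv)-f(\bu)$. As $f(\by)<f(\bx)$, both
\[
\alpha:=h(\bx)-h(\bx^-)\qquad\text{and}\qquad\beta:=h(\by)-h(\bx^-)
\]
are at most $\lambda_j\le2$. Let $\bz:=\by-\bx^-\ge\bzero$ and $\xi:=(Q\bz)_j/\theta'\ge0$. Expanding $g$ gives $\kappa=\alpha+\xi$ and $h(\bw)-h(\bx)=\beta+\xi$. Since $Q$ is PSD and has non-negative entries,
\[
2(Q\bz)_j\le Q_{jj}+\bz^\top Q\bz\le\big(g(\bx)-g(\bx^-)\big)+\big(g(\by)-g(\bx^-)\big).
\]
So $\xi\le\alpha+\beta$, and both $\kappa$ and $h(\bw)-h(\bx)$ are at most $6$. From $\frac12(\theta'-\theta)\le(\theta'^2-\theta^2)/(2\theta')\le h(\bw)-h(\bx)$ we get
\begin{equation}\label{theta}
\theta'-\theta\le12,\qquad\text{and hence }\theta'\le25\theta\text{ if }\theta\ge\tfrac12 .
\end{equation}
Finally, $\kappa\ge\alpha=b_j+\gamma_j/(2\theta')$. If $b_j\ge\frac12$, then $\kappa\ge\frac12$. Otherwise $\theta\ge a_j\ge\frac12$, and~\eqref{theta} gives $\kappa\ge a_j/50\ge\frac1{100}$.

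(ii) For $k\in S\setminus\{j\}$, let $\gamma_k':=g(\bx^-)-g(\bx^--\bone^k)$. Then $\gamma'_k=\gamma_k-2Q_{jk}\ge Q_{kk}$ and $\mu_k=b_k+\gamma'_k/(2\theta')$. Therefore
\begin{equation}\label{loss}
\lambda_k-\mu_k=\frac{a_k(\theta'-\theta)+a_k^2/2+Q_{jk}}{\theta'}\ge0 .
\end{equation}
If $b_k\ge\lambda_k/2$, then $\mu_k\ge\lambda_k/2$. Otherwise $\theta\ge a_k\ge\lambda_k/2\ge\frac12$, and~\eqref{sums} gives $Q_{jj}\le4\theta\le8\gamma_k$. As $Q$ is PSD,
\[
\gamma_k-\gamma'_k=2Q_{jk}\le\frac{Q_{jj}}{16}+16Q_{kk}\le\frac{\gamma_k}2+16\gamma'_k .
\]
Thus $\gamma'_k\ge\gamma_k/34\ge a_k\theta/34$. By~\eqref{theta}, $\mu_k\ge a_k/1700\ge\lambda_k/3400$.

(iii) If $\mu_k\le2$, then $a_k\le\lambda_k\le6800$ by~(ii). Summing~\eqref{loss} over these $k$, and using~\eqref{sums} and~\eqref{theta}, we obtain
\[
\sum_{k:\,\mu_k\le2}(\lambda_k-\mu_k)\le\frac{2\theta(12+3400)+2\theta}{\theta'}\le6826 .\qedhere
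\]
\end{proof}

\end{document}
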